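\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\title[The geodesic X-ray transform with conjugate points]{A short proof of the Holman--Uhlmann decomposition for the geodesic X-ray transform with conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holman and Uhlmann proved that if all conjugate pairs are regular, then the normal operator of the weighted geodesic X-ray transform is a pseudodifferential operator of order $-1$ plus Fourier integral operators, those of order $-(n-k+1)/2$ coming from conjugate pairs of order $k$. We prove this without composing Fourier integral operators. The Schwartz kernel is written down by Fourier inversion, and the Wronskian identity for Jacobi fields shows that the resulting phase function is clean. The proof also allows geodesics to intersect themselves.
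\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geodesic X-ray transform $\mathcal{X}_\phi$, which integrates a function against a weight $\phi$ along the geodesics of an $n$ dimensional Riemannian manifold with boundary. Much of what is known about its inversion comes from the normal operator
\[
\mathcal{N}_\phi = \mathcal{X}_\phi^t \circ \mathcal{X}_\phi .
\]
In the absence of conjugate points this is a pseudodifferential operator of order $-1$ \cite{SU04,FSU}.

Conjugate points produce further terms. Stefanov and Uhlmann \cite{SU12} showed that a fold caustic contributes a Fourier integral operator (FIO) of order $-n/2$, and they described its canonical relation by Jacobi fields. General conjugate points on surfaces were treated in \cite{MSU}. Holman and Uhlmann \cite[Theorem 4]{HU} then decomposed $\mathcal{N}_\phi$ in every dimension, for regular conjugate pairs of any order. They factor $\mathcal{N}_\phi$ into four push-forwards and pull-backs and apply the clean composition calculus three times. The last application relies on Warner's work on the conjugate locus \cite{Warner} and on a symplectic analysis of conjugate pairs. More recently Chihara \cite{Chihara} extended the theorem to double fibration transforms under an additional rank condition, also by composing FIOs, and Holman and Krishnan \cite{HK} treated tensor fields on surfaces and computed the symbols. See \cite{JR} for a survey.

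We give a direct proof of the theorem of Holman and Uhlmann, which is Theorem~\ref{main} below. The kernel of $\mathcal{N}_\phi$ is the push-forward of a smooth density by the map $E$ sending a geodesic segment $z$ to its endpoints. It is therefore an oscillatory integral with phase $\zeta\cdot(y-E(z))$. Three short lemmas on Jacobi fields identify the critical set of this phase, show that it is a manifold, and show that the phase is clean. The pseudodifferential part is covered by the same argument, because a segment of length zero behaves as a conjugate pair of order $n-1$. The one result we quote from the theory of FIOs is that a clean phase defines a Lagrangian distribution, a local fact on which the clean composition calculus is itself built. No result of \cite{HU} or \cite{Warner} is used. The hypothesis in \cite{HU} that geodesics do not intersect themselves turns out to be unnecessary, as was suggested there, and so does the sign condition on $\phi$.

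Several ingredients are known. Formula \eqref{kernel} appears in equivalent forms in \cite{SU12,HU}, and the symbol \eqref{symbol} in \cite{SU12}. Lemma~\ref{coker} and its proof by the Wronskian are in \cite[Section 4]{SU12} for folds. The statement of Lemma~\ref{surface} is due to Warner for a fixed base point and to \cite[Theorem 3]{HU} in general; our proof uses monotone families of symmetric matrices, a familiar device in Morse index theory \cite{Duistermaat}. The inequality \eqref{key} is a form of Warner's regularity property of the exponential map. Representing a push-forward by Fourier inversion is standard, and the substitution that makes the phase homogeneous is H\"ormander's \cite{Ho71}. Our contribution is the observation that \eqref{key} makes this one phase clean, and that the whole theorem follows.

\section{Preliminaries}

In this section we fix notation, compute the kernel of $\mathcal{N}_\phi$, and recall what we need about oscillatory integrals.

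\begin{assumption}
The Riemannian manifold $(M,g)$ is compact, has dimension $n\geq 2$ and smooth strictly convex boundary, and is nontrapping: every geodesic reaches $\partial M$ in finite time in both directions.
\end{assumption}

\noindent Finite exit times are also needed in \cite{HU}, to define the transform.

Let $M^{int}$ be the interior of $M$, $SM$ the unit sphere bundle, and $\partial_-SM$ the set of inward pointing unit vectors at the boundary. The geodesic with initial vector $v$ is $\gamma_v$, and $[\tau_-(v),\tau_+(v)]$ is its maximal domain. By strict convexity $\tau_\pm$ are continuous on $SM$, and $\gamma_v(t)\in M^{int}$ for $\tau_-(v)<t<\tau_+(v)$. We write $\mathrm{d}v$ for the Liouville measure and $\mu$ for the measure on $\partial_-SM$ in Santal\'o's formula \cite{Sh}
\begin{equation}\label{santalo}
\int_{SM}u\dd v=\int_{\partial_-SM}\int_0^{\tau_+(w)}u(\dot\gamma_w(s))\dd s\dd\mu(w).
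\end{equation}
These measures and the Riemannian volume identify densities and half densities with functions, and $g$ identifies vectors with covectors.

For real $\phi\in C^\infty(SM)$ and $f\in C_c^\infty(M^{int})$ the weighted transform is
\[
\mathcal{X}_\phi f(w)=\int_0^{\tau_+(w)}\phi(\dot\gamma_w(s))\,f(\gamma_w(s))\dd s,\qquad w\in\partial_-SM .
\]
We parametrise geodesic segments by the $2n$ dimensional manifold
\[
\mathcal{D}=\{(v,t)\in SM^{int}\times\mathbb{R} \ : \ \tau_-(v)<t<\tau_+(v)\},
\]
and define the endpoint map
\[
E:\mathcal{D}\to M^{int}\times M^{int},\qquad E(v,t)=(\gamma_v(0),\gamma_v(t)).
\]
This map is proper, since $\tau_\pm$ are continuous and $\gamma_v(\tau_\pm(v))\in\partial M$. Hence every $b\in C^\infty(\mathcal{D})$ has a push-forward $E_*b$, namely the distribution $u\mapsto\int (u\circ E)\,b\dd v\dd t$. The integral of $\phi f$ over the whole of $\gamma_v$ is constant along the geodesic flow, so \eqref{santalo} gives
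\begin{equation}\label{kernel}
\langle\mathcal{N}_\phi f,h\rangle=\int_{\partial_-SM}\mathcal{X}_\phi f\;\mathcal{X}_\phi h\dd\mu
=\int_{\mathcal{D}}h(\gamma_v(0))\,f(\gamma_v(t))\,a(v,t)\dd v\dd t,
\end{equation}
where $a(v,t)=\phi(v)\phi(\dot\gamma_v(t))$. In other words, the Schwartz kernel of $\mathcal{N}_\phi$ is $E_*a$.

Next let $\Phi(y,\theta)$ be smooth, real and homogeneous of degree one in $\theta$ on an open cone in $\mathbb{R}^d\times(\mathbb{R}^L\setminus 0)$, with $\mathrm{d}\Phi\neq0$. It is a \emph{clean phase with excess} $e$ if $C_\Phi=\{\partial_\theta\Phi=0\}$ is a submanifold of dimension $d+e$, at each point of which the differential of $\partial_\theta\Phi$ has rank $L-e$. The following is \cite[Proposition 25.1.5$'$]{Ho}, together with the basic properties of clean phases in \cite[Section 21.2]{Ho}.

\begin{theorem}[H\"ormander]\label{hor}
Let $\Phi$ be clean with excess $e$. Then the map $C_\Phi\ni(y,\theta)\mapsto(y,\partial_y\Phi)$ has constant rank $d$. Each point of $C_\Phi$ has arbitrarily small open conic neighbourhoods $\Gamma$ such that the image $\Lambda$ of $C_\Phi\cap\Gamma$ is an embedded conic Lagrangian, and
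\[
\int e^{i\Phi(y,\theta)}p(y,\theta)\dd\theta\in\mathcal{I}^{\ell+(2L+2e-d)/4}(\Lambda)
\]
for every symbol $p$ of order $\ell$ supported in a subcone of $\Gamma$ with compact base.
\end{theorem}

As in \cite{HU}, a \emph{local canonical relation} $C$ is the image of a constant rank map which sends some neighbourhood of each point onto an embedded canonical relation. We write $C'$ for $C$ with the sign of the second covector reversed. An operator belongs to $\mathcal{I}^m(C')$ if its kernel is a locally finite sum of Lagrangian distributions of order $m$ associated with such embedded pieces of $C'$. For embedded $C$ this is the usual class \cite{Ho71}. When $C$ is the diagonal it consists of the pseudodifferential operators of order $m$.

\section{Characterisation of $\mathcal{N}_\phi$}

We now study the singularities of $E$ and deduce the structure of $E_*a$. A Jacobi field along $\gamma_v$ is called normal if it is orthogonal to $\dot\gamma_v$, and its covariant derivative is denoted by a prime. Recall that the Wronskian $\langle J',Y\rangle-\langle J,Y'\rangle$ of two Jacobi fields is constant.

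\begin{definition}{\bf (Conjugate points)}
For $z=(v,t)\in\mathcal{D}$ let $\mathcal{J}_z$ be the space of normal Jacobi fields $J$ along $\gamma_v$ with $J(0)=0$ and $J(t)=0$. Its dimension is the order of $z$, and $\Sigma$ is the set of points of positive order. A point of $\Sigma$ is regular if all nearby points of $\Sigma$ have the same order.
\end{definition}

\noindent The set $\Sigma$ is the disjoint union of $\Sigma_\Delta=\{t=0\}$, whose points have order $n-1$, and of the sets $\Sigma_k$ of points with $t\neq0$ and order $k$, for $1\leq k\leq n-1$. Put
\[
\kappa(z,J)=(J'(0),J'(t)),\qquad
\hat C_k=\{(z,J) \ : \ z\in\Sigma_k,\ 0\neq J\in\mathcal{J}_z\},\qquad C_{A_k}=\kappa(\hat C_k).
\]
Both components of $\kappa(z,J)$ are nonzero when $J\neq0$. Over $\Sigma_\Delta$ the map $\kappa$ takes its values in the diagonal.

These are the objects of \cite{HU} in different notation. The point $(v,t)$ corresponds there to the pair $(v,\dot\gamma_v(t))$, and $J$ to the two vertical vectors given by $J'(0)$ and $J'(t)$. The map $\mathcal{C}_k$ of \cite{HU} is then $\kappa$, so $C_{A_k}$ is the set of the same name with the zero section removed. The hypothesis $C_S=\emptyset$ of \cite{HU} makes every point of every $\Sigma_k$ regular.

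A tangent vector to $SM$ at $v$ defines a variation of $\gamma_v$ through unit speed geodesics. This identifies $T_vSM$ with the Jacobi fields $Y$ that are sums of a normal field and a constant multiple of $\dot\gamma_v$. In these terms
\begin{equation}\label{DE}
DE_{(v,t)}(Y,\beta)=\big(Y(0),\,Y(t)+\beta\dot\gamma_v(t)\big),\qquad\beta\in\mathbb{R}.
\end{equation}
Our first lemma finds the cokernel of this map.

\begin{lemma}\label{coker}
A covector $(\eta,-\tilde\eta)$ at $E(z)$ annihilates the range of $DE_z$ if and only if $(\eta,\tilde\eta)=\kappa(z,J)$ for some $J\in\mathcal{J}_z$. In particular the corank of $DE_z$ is the order of $z$.
\end{lemma}

\begin{proof}
By \eqref{DE}, the covector annihilates the range exactly when $\eta\perp\dot\gamma_v(0)$, $\tilde\eta\perp\dot\gamma_v(t)$, and $\langle\eta,Y(0)\rangle=\langle\tilde\eta,Y(t)\rangle$ for all normal Jacobi fields $Y$. Assume the first two conditions, and let $J$ be the normal Jacobi field with $J(0)=0$ and $J'(0)=\eta$. Since the Wronskian is constant,
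\[
\langle\eta,Y(0)\rangle=\langle J'(t),Y(t)\rangle-\langle J(t),Y'(t)\rangle .
\]
The normal vectors $Y(t)$ and $Y'(t)$ are arbitrary, so the third condition holds if and only if $J(t)=0$ and $J'(t)=\tilde\eta$.
\end{proof}

\noindent The second lemma is where regularity enters.

\begin{lemma}\label{surface}
Near any point of $\Sigma_\Delta$ we have $\Sigma=\Sigma_\Delta$, so these points are regular. Near any regular point, $\Sigma$ is a smooth hypersurface of $\mathcal{D}$.
\end{lemma}

\begin{proof}
Let $z_0=(v_0,t_0)\in\Sigma$ have order $k$. Choose a parallel orthonormal frame of $\dot\gamma_v^\perp$ depending smoothly on $v$ near $v_0$. Let $B(v,t)$ be the matrix of $J'(0)\mapsto J(t)$ on normal Jacobi fields with $J(0)=0$, and let $B'=\partial_tB$. The order of $z$ is $\dim\ker B(z)$. The first claim follows from $B=t(I+O(t))$.

Now let $z_0$ be regular. By the Wronskian identity $B'^TB$ is symmetric. Hence $|(B'+iB)u|^2=|B'u|^2+|Bu|^2$ for complex $u$. This is positive for $u\neq0$, because a nonzero Jacobi field cannot vanish together with its derivative. So the polynomial $c\mapsto\det(B'+cB)(z_0)$ is nonzero at $i$, and therefore at some real $c$. The matrix
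\[
P=(B'+cB)^TB
\]
is symmetric and has the same kernel as $B$ near $z_0$. For $0\neq u\in\ker B(z_0)$ we have
\[
u^T\partial_tP(z_0)u=|B'(z_0)u|^2>0 .
\]
Write $P$ in blocks with respect to $\ker B(z_0)$ and its orthogonal complement. At $z_0$ the block $P_{22}$ is invertible and the others vanish. Thus the symmetric $k\times k$ matrix $Q=P_{11}-P_{12}P_{22}^{-1}P_{21}$ satisfies
\[
Q(z_0)=0,\qquad \partial_tQ(z_0)>0,\qquad \dim\ker Q=\dim\ker B .
\]
Regularity says that near $z_0$ the matrix $Q$ is zero wherever it is singular.

Fix a small $\epsilon>0$. For $v$ close enough to $v_0$ we have $\partial_tQ>0$ on $|t-t_0|\leq\epsilon$, and $Q(v,t_0-\epsilon)<0<Q(v,t_0+\epsilon)$. The least eigenvalue of $Q(v,\cdot)$ therefore vanishes at some time in this interval. At that time $Q=0$, and by monotonicity $Q$ is definite at all the others. Hence $\Sigma=\{\operatorname{tr}Q=0\}$ near $z_0$, and $\partial_t\operatorname{tr}Q>0$.
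\end{proof}

To write $E_*a$ as an oscillatory integral near $z_0\in\mathcal{D}$, take product coordinates $z=(v,t)\in\mathbb{R}^{2n}$ near $z_0$ and product coordinates $y\in\mathbb{R}^{2n}$ near $E(z_0)$. For $\zeta\in\mathbb{R}^{2n}\setminus0$ define
\begin{equation}\label{phase}
\Phi(y,\theta)=\zeta\cdot(y-E(z)),\qquad\theta=(\zeta,|\zeta|z)\in\mathbb{R}^{4n}.
\end{equation}
Then $z$ is homogeneous of degree zero in $\theta$, so $\Phi$ is homogeneous of degree one, and $\partial_y\Phi=\zeta\neq0$. The next lemma is the main step.

\begin{lemma}\label{clean}
Near a regular point $z_0$ of order $k$ the phase $\Phi$ is clean with excess $k-1$. Its critical points correspond to the pairs $(z,J)$ with $0\neq J\in\mathcal{J}_z$, and at such a point $(y,\partial_y\Phi)$ is the covector $(J'(0),-J'(t))$.
\end{lemma}

\begin{proof}
The critical set, and the rank in the definition of a clean phase, are unchanged if we use $(\zeta,z)$ in place of $\theta$ as fibre variables. The critical equations are then
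\[
y-E(z)=0,\qquad G(z,\zeta):=DE_z^T\zeta=0,
\]
and Lemma~\ref{coker} gives the stated description of their solutions. By Lemma~\ref{surface}, $\Sigma$ is a hypersurface, and $DE$ has constant corank $k$ on it. So $C_\Phi$ is a rank $k$ vector bundle over $\Sigma$ with its zero section removed, a submanifold of dimension $2n+k-1$.

We must show that the differential of $(y-E,G)$ has rank $4n-k+1$ on $C_\Phi$. The rank cannot exceed this number, which is the codimension of $C_\Phi$. As $G$ is independent of $y$, it suffices to prove that $\operatorname{rank}DG\geq2n-k+1$. The derivatives of $G$ in $\zeta$ span the range of $DE_z^T$, which has dimension $2n-k$ and annihilates $\ker DE_z$. So we need only check that $\partial_tG$ does not annihilate $\ker DE_z$.

Let $\zeta=(J'(0),-J'(t))$ with $0\neq J\in\mathcal{J}_z$, and let $W$ be the tangent vector $(Y,\beta)=(J,0)$. By \eqref{DE} we have $DE_{(v,s)}W=(0,J(s))$ for all $s$. Thus $W\in\ker DE_z$, and
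\begin{equation}\label{key}
\partial_tG(z,\zeta)\cdot W=\frac{\mathrm{d}}{\mathrm{d}s}\Big|_{s=t}\,\zeta\cdot(0,J(s))=-|J'(t)|^2\neq0 .
\end{equation}
Here we used that the coordinate and covariant derivatives of $J$ agree where $J$ vanishes.
\end{proof}

We can now state the main theorem. In its last part we say that regularity holds \emph{up to the boundary} if $(M,g)$ has an extension across $\partial M$ in which every conjugate point $(v,t)$ whose geodesic segment lies in $M$ is regular.

\begin{theorem}\label{main}
Suppose that every point of $\Sigma$ is regular, and let $\phi\in C^\infty(SM)$ be real. Then each nonempty $C_{A_k}$ is a local canonical relation, and on $M^{int}$
\[
\mathcal{N}_\phi=\Upsilon+\sum_{k=1}^{n-1}A_k,\qquad A_k\in\mathcal{I}^{-(n-k+1)/2}(C_{A_k}'),
\]
with $A_k=0$ if $C_{A_k}=\emptyset$. Moreover:
\begin{enumerate}[(i)]
\item $\Upsilon$ is a pseudodifferential operator of order $-1$, whose symbol at $\eta\in T_x^*M^{int}$ is
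\begin{equation}\label{symbol}
\frac{2\pi}{|\eta|}\int_{S_xM\cap\eta^\perp}\phi(w)^2\dd w+O(|\eta|^{-2}).
\end{equation}
In particular it is elliptic at $\eta\neq0$ whenever some $v\in S_xM$ has $\eta(v)=0$ and $\phi(v)\neq0$.
\item $A_k$ is a locally finite sum $\sum_{m=1}^{M_k}A_{k,m}$, $M_k\leq\infty$, of FIOs of order $-(n-k+1)/2$ with embedded canonical relations $C_{A_{k,m}}\subset C_{A_k}$.
\item If regularity holds up to the boundary, then $M_k$ can be taken finite in (ii).
\end{enumerate}
\end{theorem}

\begin{remark}
The first assertion together with (i) is \cite[Theorem 4]{HU}, with a single operator for each $k$. The further splitting of $A_k$ serves only to make the canonical relations embedded. In \cite{HU} it is obtained, as here, by passing to local representations, and the number of pieces is not discussed. By (ii), finitely many pieces suffice over any compact subset of $M^{int}\times M^{int}$. We claim finitely many embedded pieces over all of this noncompact manifold only when the regularity hypothesis includes the boundary, as in (iii). That condition is automatic for $n=2$, and it is assumed in the application in \cite[Section 4]{HU}.
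\end{remark}

\begin{proof}
By regularity and Lemma~\ref{surface}, the sets $\Sigma_\Delta,\Sigma_1,\dots,\Sigma_{n-1}$ are open in $\Sigma$. Lemma~\ref{clean} and Theorem~\ref{hor} show that $\kappa$ has constant rank on $\hat C_k$ and maps a neighbourhood of each point onto an embedded canonical relation. So $C_{A_k}$ is empty or a local canonical relation.

\emph{Local decomposition.} Let $z_0\in\mathcal{D}$ and $b\in C_c^\infty(U)$, where $U$ is a small neighbourhood of $z_0$. If $z_0\notin\Sigma$, then by Lemma~\ref{coker} we may take $U$ disjoint from $\Sigma$ with $E|_U$ a diffeomorphism onto its image, so $E_*b$ is smooth.

If $z_0\in\Sigma$ has order $k$, work in a chart as in Lemma~\ref{clean} that meets only one of the sets $\Sigma_\Delta,\Sigma_1,\dots,\Sigma_{n-1}$. After absorbing smooth density factors in $b$, the Fourier transform of $E_*b$ is $\int e^{-i\zeta\cdot E(z)}b(z)\dd z$. Fourier inversion and the substitution \eqref{phase} give
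\[
E_*b\,(y)=(2\pi)^{-2n}\int e^{i\Phi(y,\theta)}\,\psi(y)\,b(z)\,|\zeta|^{-2n}\dd\theta,
\]
where $\psi$ is any cutoff equal to $1$ near $E(\operatorname{supp}b)$. Bounded $\zeta$ contribute a smooth function. Once they are cut off the amplitude is a symbol of order $-2n$, since $|\theta|$ and $|\zeta|$ are comparable on its support.

The unit sphere in $\zeta$ is compact. So if $U$ and $\operatorname{supp}\psi$ are small enough, a finite partition of unity in $\zeta/|\zeta|$ splits the amplitude into terms supported either away from $C_\Phi$ or in one of the cones $\Gamma$ of Theorem~\ref{hor}. Terms of the first kind give smooth functions. Terms of the second kind give Lagrangian distributions, whose order, with $d=2n$, $L=4n$ and $e=k-1$, is
\[
-2n+\frac{8n+2(k-1)-2n}{4}=-\frac{n-k+1}{2}.
\]
If $z_0\in\Sigma_k$, they are associated with embedded pieces of $C_{A_k}'$. If $z_0\in\Sigma_\Delta$, then $k=n-1$ and the canonical relation lies in the diagonal, so they are kernels of pseudodifferential operators of order $-1$.

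\emph{Summation.} Take a locally finite partition of unity $\{\chi_j\}$ on $\mathcal{D}$, with each $\chi_j$ compactly supported in one of these neighbourhoods $U$, and apply the above to $b=\chi_ja$. Since $E$ is proper, the sets $E(\operatorname{supp}\chi_j)$ form a locally finite family. So do the supports of the cutoffs $\psi_j$, if we take them within distance $1/j$ of these sets. Let the $A_{k,m}$ be the Lagrangian terms coming from points of $\Sigma_k$. Let $\Upsilon$ be the sum of the terms coming from $\Sigma_\Delta$ and of all the smooth terms. By \eqref{kernel} this gives the decomposition and (ii), with $\Upsilon$ pseudodifferential of order $-1$.

\emph{The symbol.} Let $\chi$ be the sum of the $\chi_j$ attached to points of $\Sigma_\Delta$. Then $\chi=1$ on $\Sigma_\Delta$, and the kernel of $\Upsilon$ is $E_*(\chi a)$ up to a smooth function. We may assume that $|t|$ is less than the injectivity radius of a closed extension of $M$ on $\operatorname{supp}\chi$. For a unit covector $\eta$ at $x$ put $f_\lambda=\rho\,e^{i\lambda\langle\eta,\exp_x^{-1}(\cdot)\rangle}$, where $\rho$ is a cutoff of small support equal to $1$ near $x$. Then $\Upsilon f_\lambda(x)$ equals the symbol of $\Upsilon$ at $\lambda\eta$, up to $O(\lambda^{-2})$. On the other hand
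\[
\Upsilon f_\lambda(x)=\int_{S_xM}\int e^{i\lambda t\langle\eta,v\rangle}\,(\chi a)(v,t)\,\rho(\gamma_v(t))\dd t\dd v+O(\lambda^{-\infty}).
\]
Write $v=r\eta+\sqrt{1-r^2}\,w$ with $w\in S_xM\cap\eta^\perp$, so that $\mathrm{d}v=(1-r^2)^{(n-3)/2}\dd r\dd w$ and the phase is $tr$. Integration by parts in $t$ shows that the region $|r|\geq1/2$ contributes $O(\lambda^{-\infty})$. Stationary phase at $t=r=0$ then gives $2\pi\lambda^{-1}\int\phi(w)^2\dd w+O(\lambda^{-2})$. All these estimates are locally uniform in $(x,\eta)$, which proves (i).

\emph{Finiteness.} Suppose that regularity holds up to the boundary. In the extension, consider the pairs $(z,J)$ with $|J'(0)|=1$ for which $z$ has order $k$, has $t\neq0$, and has its geodesic segment in $M$. They form a compact set, because $t$ is bounded, $t$ stays away from $0$ by Lemma~\ref{surface}, and the order is preserved in limits by regularity. Lemma~\ref{clean} and Theorem~\ref{hor} are local and so apply in the extension. Hence $\hat C_k$ is covered by finitely many open cones $V_1,\dots,V_{M_k}$, each of which $\kappa$ maps submersively onto an embedded canonical relation. The set $\kappa(V_m\cap\hat C_k)\subset C_{A_k}$ is open in $\kappa(V_m)$, and is therefore embedded too. In the local decomposition choose each $\Gamma$ so small that $C_\Phi\cap\Gamma$ lies in some $V_m$, and add together the terms assigned to the same $m$. This proves (iii).
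\end{proof}

\section{Conclusion}

The structure of $\mathcal{N}_\phi$ is determined by the endpoint map. The cokernel of $DE$ gives the canonical relation, and its dimension gives the order. Apart from the computation of the symbol, the proof used only the smoothness of $a$. The same decomposition therefore holds for $\mathcal{X}_{\phi_1}^t\circ\mathcal{X}_{\phi_2}$ with any two smooth complex weights.

Singular conjugate points lie outside the scope of this argument, as they do in \cite{HU}. Near them the kernel is still an oscillatory integral with phase \eqref{phase}, and Lemma~\ref{coker} and \eqref{key} still hold. However, the corank of $DE$ is no longer locally constant on $\Sigma$, so the critical set is not a vector bundle over a hypersurface and our proof that the phase is clean does not apply.

\end{document}
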